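# Scale without conformal invariance in two dimensions: an interacting, reflection positive counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, beyond perturbation theory, a two-dimensional theory of three scalar fields which is reflection positive and scale invariant but not conformally invariant. It has canonical kinetic terms and a real potential bounded below. Dilatations are accompanied by a rotation of the fields which is not a symmetry by itself, so the model is an exact renormalization group limit cycle. Like Liouville theory, it has no normalizable vacuum.

## I. Introduction

A scale invariant local field theory in two dimensions is normally taken to be conformal. The theorem behind this, due to Zamolodchikov and Polchinski [1,2], needs two hypotheses. One is reflection positivity. The other is a discrete spectrum of scaling dimensions, with a vacuum in which the two-point function of the stress–energy tensor exists. Riva and Cardy [3] used the theory of elasticity to show that the first cannot be dropped. Their example is free, and Nakayama [4] later embedded it in a theory with global conformal symmetry.

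Other counterexamples have been found since. Maxwell theory in $D\neq4$ is unitary but free [5]. Membranes, dipolar magnets and related fixed points are interacting but not unitary [6–8].

The second hypothesis has been tested with non-compact sigma models, in a loop expansion [9,10], and with classical models containing a Liouville field [11]. The work closest to ours is that of Ho and Nakayama [12], who quantized a model of the latter kind. They needed a timelike boson, so their theory violates both hypotheses. We know of no interacting example with a local action that is reflection positive and established beyond perturbation theory. This note provides one.

Let us recall the criteria of Ref. [2]. Scale invariance requires
$$T^\mu_{\ \mu}=-\partial^\mu K_\mu \tag{1}$$
for a local operator $K_\mu$, the virial current. The tensor can be improved to a traceless one if
$$K_\mu=-\partial_\mu L+(\text{conserved current}). \tag{2}$$
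A natural candidate for violating (2) is the current of an internal rotation which the couplings break. The couplings then run around a cycle. This mechanism was proposed in Ref. [2] and pursued in four dimensions, where the cycles found turned out to be conformal [13]. It has recently been excluded there under hypotheses which include an invariant vacuum [14]. We shall show that it is realized in two dimensions when the target space is non-compact.

## II. The model

Let $X=(\phi,X_1,X_2)$ be three real scalars, and put $Z=X_1+iX_2$. We write vectors of $\mathbb R^3$ as $v=(v_0,v_\perp)$ with $v_\perp\in\mathbb C$, and $\nabla$ denotes the gradient in $v$. The Euclidean action is
$$S=\int d^2x\left\{\frac1{4\pi}(\partial X)^2+U(X)\right\},\qquad U=\mu W+\mathrm{Re}\,(\epsilon O), \tag{3}$$
with $\mu>0$, $\epsilon\in\mathbb C$ and
$$W(v)=e^{\gamma v_0}I_0(a|v_\perp|)=\oint\frac{d\theta}{2\pi}\,e^{e_\theta\cdot v},\qquad O(v)=v_\perp e^{qv_0}. \tag{4}$$
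Here $\gamma,a>0$, $e_\theta=(\gamma,ae^{i\theta})$, and $q$ is complex. We define $\kappa$, $Q$ and $\omega$ by
$$\kappa=\gamma^2+a^2,\qquad \gamma Q-\frac\kappa2=2,\qquad qQ-\frac{q^2}2=2+i\omega, \tag{5}$$
and we require
$$\omega\in\mathbb R\setminus\{0\},\qquad \frac34\le\rho\equiv\frac{\mathrm{Re}\,q}{\gamma}<1,\qquad k\equiv\max(\kappa,|q|^2)<2. \tag{6}$$
One solution is $\gamma=a=\frac12$, $q=(2+i\sqrt{14})/5$, for which $Q=\frac92$ and $\omega=41\sqrt{14}/50$. Nearby values of $\gamma,a,\rho$ give others.

Since $I_0$ grows exponentially,
$$|O|+|\nabla O|\le C\,W^\rho, \tag{7}$$
so $U$ is bounded below. Throughout, $C$ denotes a constant whose value may change.

Under the dilatations of Liouville theory, $W$ has dimension $2$ and $O$ has dimension $2+i\omega$. The coupling therefore runs as $\epsilon\to\lambda^{i\omega}\epsilon$. A rotation of $Z$ restores it, and the symmetry is
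$$\phi(x)\to\phi(\lambda x)+Q\log\lambda,\qquad Z(x)\to\lambda^{-i\omega}Z(\lambda x). \tag{8}$$

The usual calculation of the trace shows what to expect. Let $\partial_\theta$ generate the rotations of $v_\perp$. Including the normal ordering term and using (5), we find
$$T^\mu_{\ \mu}=\left(2+\tfrac12\nabla^2\right)U=(Q\nabla_0-\omega\partial_\theta)U. \tag{9}$$
The field equation $\Box X=2\pi\nabla U$ turns this into (1), with
$$2\pi K_\mu=\omega J_\mu-Q\,\partial_\mu\phi,\qquad J_\mu=X_1\partial_\mu X_2-X_2\partial_\mu X_1. \tag{10}$$
For $\epsilon\ne0$ the current $J_\mu$ has both a divergence and a curl. This calculation is only a guide, and the proofs below do not use it.

**Theorem.** *For parameters obeying (6) there is $\epsilon_0>0$ such that the following holds whenever $0<|\epsilon|\le\epsilon_0\mu^\rho$.*

*(i) The path integral of (3) exists as a positive measure. The correlation functions of the operators $e^{p\cdot X}$, with charges obeying (20), are finite, positive and continuous at distinct points.*

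*(ii) These functions are reflection positive, and covariant under Euclidean motions and the dilatations (8).*

*(iii) No conformal map other than a similarity is a symmetry, for any boundary conditions and any transformation law of the form (24).*

*(iv) The correlation functions cannot be embedded, in the sense of (26), in those of a Möbius invariant theory, whether unitary or not.*

### The measure

We follow the construction of Liouville theory in Ref. [15]. Regard the plane as a round sphere, with
$$\Omega(x)=\frac{\sqrt e}{1+|x|^2},\qquad d\sigma=\Omega^2d^2x,\qquad d(x,y)=\sqrt{\Omega(x)\Omega(y)}\,|x-y|.$$
The radius is chosen so that $G=-\log d$ has zero mean. Let $\xi$ be a triple of independent centred Gaussian fields with covariance $G$, and let $\mathbb E$ be the average over $\xi$. With $\mathbf Q=(Q,0)$, the free measure $\nu$ is given by
$$X=\xi+c+\mathbf Q\log\Omega,\qquad d\nu=d\mathbb P(\xi)\,e^{-2Qc_0}\,d^3c. \tag{11}$$
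If $X_\delta$ is the average of $X$ on a circle of radius $\delta$, the vertex operators are
$$V_p=\lim_{\delta\to0}\delta^{\,p\cdot p/2}e^{p\cdot X_\delta}=\Omega^{\Delta_p}e^{p\cdot c}:\!e^{p\cdot\xi}\!:\,,\qquad \Delta_p=Qp_0-\frac{p\cdot p}2. \tag{12}$$
The potential term of (3), normal ordered in this way, equals $\mathcal V[c]$. Here, for any function $b$ with values in $\mathbb R^3$,
$$\mathcal V[b]=\int d\sigma\left\{\mu:\!W(\xi+b)\!:+\,\mathrm{Re}\left(\epsilon\,\Omega^{i\omega}:\!O(\xi+b)\!:\right)\right\}. \tag{13}$$

Put $\|v\|=\gamma|v_0|+a|v_\perp|$. We call $b$ *tame* if $e^{\|b\|}\in L^r(\sigma)$ for some $r>4/(4-k)$. Wick's theorem and Young's inequality give
$$\mathbb E\,\mathcal V[b]^2\le C\iint e^{\|b(x)\|+\|b(y)\|}\,\frac{1+|\log d|}{d^{\,k}}\,d\sigma\,d\sigma\le C\,\big\|e^{\|b\|}\big\|^2_{L^r}. \tag{14}$$
For tame $b$ we are thus in the square integrable regime of multiplicative chaos [16], and the regularized expressions converge to (13) in $L^2$. The same estimate shows that $\mathcal V[b]$ is continuous in $L^2$ as a function of the weights $e^{e_\theta\cdot b}$, $e^{qb_0}$ and $b_\perp e^{qb_0}$ in $L^r$. Our measure is $e^{-\mathcal V[c]}\,\nu$.

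### Stability

The main difficulty is that the second term of (13) has no definite sign, and dominates the first as $\phi\to-\infty$. We claim that there are $w,\epsilon_0>0$ such that, for $|\epsilon|\le\epsilon_0\mu^\rho$ and every tame $b$,
$$\mathbb E\,e^{-\mathcal V[b]}\le C\exp\left\{-w\int H\!\left(\frac{\mu W(b)}{w}\right)d\sigma\right\},\qquad H(y)=\log^2(1+\sqrt y), \tag{15}$$
with $C$ independent of $b$. We prove this by finding a local subsolution of the renormalization group flow. The Hamilton–Jacobi and martingale forms of that flow come from Refs. [17,18].

Let $P_\tau$ be the heat kernel of the sphere with its constant mode removed, so that $G=2\pi\int_0^\infty P_\tau\,d\tau$. Keeping only $\tau>\tau(t)$ defines smooth fields $\xi_t\to\xi$ with independent increments. We choose $\tau(t)$ so that each component of $\xi_t(x)$ has variance $t$. The covariance of $d\xi_t$ is then $\Gamma_t\,dt$, with $\Gamma_t(x,y)=P_\tau(x,y)/P_\tau(x,x)$.

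As $\tau\to0$ we have $P_\tau(x,x)\sim1/4\pi\tau$ and $t=-\frac12\log\tau+O(1)$. As $\tau\to\infty$, $\Gamma_t$ stays bounded. Hence the operator norm of $\Gamma_t$ on $L^2(\sigma)$ is at most $Be^{-2t}$, for some constant $B$.

Set $\Psi_t=\xi_t+b-t\mathbf Q$. By (5), the conditional expectation of $\mathcal V[b]$ at time $t$ is
$$\mathcal V_t=e^{2t}\int(\mu W+R)(\Psi_t)\,d\sigma,\qquad R(v)=\mathrm{Re}\left(\epsilon\,\Omega^{i\omega}e^{i\omega t}O(v)\right). \tag{16}$$
Both $W$ and $R$ are annihilated by
$$\mathcal L=\partial_t+2+\tfrac12\nabla^2-Q\nabla_0.$$

Take $w=1/16B$ and $y=\mu W(v)/w$. Then $|\nabla y|^2\le\kappa y^2$. By (7),
$$|R|+|\nabla R|\le\eta\,w\,y^\rho,$$
where $\eta$ can be made as small as we wish by the choice of $\epsilon_0$.

Write $u=\sqrt y/(1+\sqrt y)$ and $\ell=\log(1+\sqrt y)=-\log(1-u)$. Then
$$H=\ell^2,\qquad yH'=\ell u,\qquad y^2H''=-\frac u2\,(\ell-u+\ell u).$$
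The power series of $\ell$ in $u$ shows that $u\le\ell$ and $\ell u\le2(\ell-u)$. Since $\kappa<2$, it follows that
$$\mathcal LH\ge2(H-yH')+\frac\kappa2\,y^2H''\ge\left(2-\frac{3\kappa}4\right)\ell(\ell-u)\ge\frac{\ell^2u}4,\qquad |\nabla H|^2\le2\ell^2u. \tag{17}$$

Let $0\le\chi(y)\le1$ be smooth, equal to $1$ for $y\le1$ and to $0$ for $y\ge2$. Define
$$F=wH(y)+\chi(y)R.$$
The function $\mathcal L(\chi R)$ is supported in $1\le y\le2$ and bounded by $C\eta w$. The gradient $\nabla(\chi R)$ is supported in $y\le2$. There $y^{2\rho}\le Cy^{3/2}\le C\ell^2u$, because $\rho\ge\frac34$, so $|\nabla(\chi R)|^2\le C\eta^2w^2\ell^2u$.

For small $\eta$ we therefore have $\mathcal LF\ge w\ell^2u/8$ and $|\nabla F|^2\le4w^2\ell^2u$. Moreover $H\le y$ for all $y$, and $H\le y/2$ for $y\ge1$. Taking also $\eta\le\frac12$, we obtain
$$\mathcal LF\ge\frac B2\,|\nabla F|^2,\qquad wH-w\le F\le\mu W+R. \tag{18}$$

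Now apply Itô's formula to $\Sigma_t=e^{2t}\int F(\Psi_t)\,d\sigma$. This is legitimate because $F$ is smooth and its first two derivatives grow at most polynomially in $v$. The drift of $\Sigma_t$ is $e^{2t}\int\mathcal LF\,d\sigma$. Its quadratic variation grows at the rate
$$e^{4t}\langle\nabla F,\Gamma_t\nabla F\rangle\le Be^{2t}\int|\nabla F|^2\,d\sigma.$$
By (18), $e^{-\Sigma_t}$ is a positive supermartingale and $\Sigma_t\le\mathcal V_t$. Thus
$$\mathbb E\,e^{-\mathcal V_t}\le\mathbb E\,e^{-\Sigma_t}\le e^{-\Sigma_0}.$$
Since $\mathcal V_t\to\mathcal V[b]$ almost surely, Fatou's lemma and the lower bound on $F$ prove (15).

We now halve $\epsilon_0$, so that (15) also applies to the couplings $(2\mu,2\epsilon)$. If $\int\|b\|\,d\sigma$ is bounded, then $\|b\|$ is bounded on half of the sphere. Also $W(b+c)\ge e^{-\|b\|}W(c)$. Hence, for every $N$ and uniformly in such $b$,
$$\mathbb E\,e^{-2\mathcal V[b+c]}\le C_N\min\left(1,W(c)^{-N}\right). \tag{19}$$

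### Correlation functions

We call real charges $p_j$ *admissible* if
$$\|p_j\|<2-\frac k2,\qquad aP_0>\gamma|P_\perp|,\qquad\text{where } P=\sum_jp_j-2\mathbf Q. \tag{20}$$
These play the role of the Seiberg bounds. Completing the square in the Gaussian average gives
$$\Big\langle\prod_jV_{p_j}(x_j)\Big\rangle=\prod_j\Omega(x_j)^{\Delta_{p_j}}\prod_{i<j}d(x_i,x_j)^{-p_i\cdot p_j}\;\Lambda(b,P), \tag{21}$$
where $b=\sum_jp_jG(\cdot,x_j)$ and
$$\Lambda(b,P)=\int d^3c\;e^{P\cdot c}\,\mathbb E\,e^{-\mathcal V[b+c]}. \tag{22}$$
The first condition in (20) makes $b$ tame. Using (19) and integrating over $c_0$, we bound (22) by
$$C\int d^2c_\perp\,e^{P_\perp\cdot c_\perp}I_0(a|c_\perp|)^{-P_0/\gamma},$$
which is finite by the second condition.

The function $\Lambda$ is positive, and it has the following *continuity property*. Suppose that $b_n\to b$ in measure, that $e^{\|b_n\|}$ is bounded in some $L^r$ with $r>4/(4-k)$, and that $P_n\to P$ with $aP_0>\gamma|P_\perp|$. Then $\Lambda(b_n,P_n)\to\Lambda(b,P)$.

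Indeed, the weights converge in $L^{r_1}$ for any $r_1<r$, so $\mathcal V[b_n+c]\to\mathcal V[b+c]$ in $L^2$. The bound (19) then gives both uniform integrability in $\xi$ and domination in $c$.

This property justifies the limit $\delta\to0$ in (21). It also shows that $\Lambda$ is continuous in the distinct points $x_j$ on the whole sphere. This proves (i).

### Scale invariance and reflection positivity

Let $s$ be a smooth, compactly supported source with $\int s\,d^2x=2\mathbf Q$. By (11), the measure $e^{\int s\cdot X}\,\nu$ is Lebesgue measure in $c$ times a finite measure of mass
$$\exp\left\{-\frac12\iint s(x)\cdot s(y)\log|x-y|\;d^2x\,d^2y\right\}.$$
These masses, together with the behaviour under constant shifts, determine $\nu$. They are invariant under Euclidean motions and rotations of $Z$. Under (8), rescaling the logarithm contributes $\lambda^{-2Q^2}$ and shifting $\phi$ contributes $\lambda^{2Q^2}$. So $\nu$ is invariant.

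By (12), the dilatation without the rotation sends $V_p(x)$ to $\lambda^{\Delta_p}V_p(\lambda x)$. Then (5) shows that the potential term is invariant under (8). The scaling fields are
$$V_{\alpha,g,m}=\oint\frac{d\theta}{2\pi}\,e^{-im\theta}\,V_{(\alpha,ge^{i\theta})},$$
with $g\ge0$, and $m=0$ if $g=0$. We call a product of them admissible if (20) holds for all angles. With $\Delta_j=Q\alpha_j-\frac12(\alpha_j^2+g_j^2)$,
$$\Big\langle\prod_jV_{\alpha_j,g_j,m_j}(\lambda x_j)\Big\rangle=\lambda^{-\sum_j(\Delta_j+i\omega m_j)}\Big\langle\prod_jV_{\alpha_j,g_j,m_j}(x_j)\Big\rangle. \tag{23}$$

Reflection positivity follows as in Liouville theory [19]. Let $\Theta$ be the reflection in the real axis. Let $\mathcal F$ be a linear combination of products of vertex operators in the upper half-plane, each of which is admissible together with its mirror image. All cross terms are then admissible, by convexity of the second condition in (20).

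Under $d\mathbb P\,d^3c$, the fields $\xi+c$ in the two hemispheres are independent and have mirror laws once their values $h$ on the equator are given. Both the potential term and $c_0$, which is the mean of $\xi_0+c_0$, are sums of one real contribution from each hemisphere. The two contributions are exchanged by $\Theta$. Writing $\mathcal V_+$ and $c_+$ for the upper ones, we get
$$\langle\,\overline{\Theta\mathcal F}\,\mathcal F\,\rangle=\int dh\,\Big|\,\mathbb E\left[\mathcal Fe^{-\mathcal V_+-2Qc_+}\,\middle|\,h\right]\Big|^2\ge0,$$
where $dh$ is the marginal measure of $h$. This holds for regularized operators, and hence in the limit. Euclidean invariance extends it to every line, which completes (ii).

### Absence of conformal symmetry

We first give an argument which is independent of boundary conditions and of the charge at infinity. By a *state* in a domain we mean a $\sigma$-finite measure with two properties:

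- On compact subsets it has the same null sets as $\nu$.
- Under smooth, compactly supported shifts $X\to X+h$ it transforms with the Jacobian $e^{S(X)-S(X+h)}$.

The measure constructed above is a state. Let $f$ be a conformal map on a disc $D$, and consider
$$X'(x)=A(x)\,X(f(x))+b(x), \tag{24}$$
with $A$ and $b$ smooth and $A$ an invertible real matrix. Statement (iii) is that, if (24) maps a state in $f(D)$ to a state in $D$, then $f$ is a similarity.

Such a map must locally preserve the null sets of the free field. By the Feldman–Hájek theorem [20], the covariances of two equivalent Gaussian measures differ by a relatively Hilbert–Schmidt operator. Composition with $f$ changes the covariance $-\log|x-y|$ only by a smooth kernel. Hence the pseudodifferential operator
$$(-\Box)^{1/2}\left[A\,\Box^{-1}A^T-\Box^{-1}\right](-\Box)^{1/2}$$
must be locally Hilbert–Schmidt.

Its symbol of order zero is proportional to $AA^T-1$, so $A$ is orthogonal. Its symbol of order $-1$, at momentum $\zeta$, is then proportional to $\zeta^\mu A\,\partial_\mu A^T/\zeta^2$. This must vanish too, because $\int d^2\zeta/\zeta^2$ diverges at large momentum. So $A$ is a constant orthogonal matrix.

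By (12), $V_p$ evaluated on $X'$ is then $|f'|^{-p\cdot p/2}\,e^{p\cdot b}\,V_{A^Tp}(f(x))$. The Jacobians of the two states under corresponding shifts must agree almost everywhere. On a small disc, average this equality over the Gaussian field of covariance $-\log|x-y|$, which removes the normal ordering. The kinetic terms cancel up to a term linear in the shift. Since the shift is arbitrary,
$$\mu|f'|^{-\kappa/2}\,W(Av+b)+\mathrm{Re}\left(\epsilon|f'|^{-q^2/2}\,O(Av+b)\right)-|f'|^2U(v)$$
is an affine function of $v$ at every $x$.

The functions $W$, $O$, $\bar O$ and the affine functions are eigenfunctions of $\nabla^2$, with eigenvalues $\kappa$, $q^2$, $\bar q^2$ and $0$. These are distinct, since $\omega\ne0$ implies $\mathrm{Im}\,q\neq0$. Using (5) and $\epsilon\ne0$, we conclude that
$$O(Av+b)=|f'|^{\,qQ-i\omega}\,O(v). \tag{25}$$

The zero set of $O$ is the axis $v_\perp=0$, so $b_\perp=0$ and $A$ preserves this axis. Equation (25) then forces $A$ to fix $v_0$ and to multiply $v_\perp$ by a phase $e^{i\vartheta}$, with $e^{i\vartheta+qb_0}=|f'|^{qQ-i\omega}$. Taking the modulus gives $b_0=Q\log|f'|$, and therefore
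$$e^{i\vartheta}=|f'|^{-i\omega}.$$
As $\vartheta$ is constant, so is $|f'|$. This proves (iii). In short, the potential requires a position dependent rotation of $Z$, and the kinetic term forbids one.

### Absence of hidden conformal symmetry

Elasticity becomes Möbius invariant once further fields are added [4]. We now exclude this possibility for our model.

Suppose that each field $V=V_{\alpha,g,m}$ is a component of a finite multiplet $\Phi$ in some larger system. We assume that admissible correlation functions extend to the multiplets, as distributions at distinct points, and are invariant under
$$\Phi(x)\to M\!\left(\frac{f'}{|f'|},\frac{f''}{f'}\right)|f'|^{\mathsf D}\,\Phi(f(x)) \tag{26}$$
for Möbius maps $f$. Here $M$ is a smooth matrix function with $M(1,0)=1$, and $\mathsf D$ is a constant matrix whose eigenvalues differ by integers.

This covers quasi-primary fields, their derivatives, and logarithmic multiplets. We assume no positivity, and no relation between $\mathsf D$ and the dimensions in (23). We reach a contradiction in three steps.

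*Step 1: the eigenvalues of $\mathsf D$ are real.* Let $\tilde\Delta$ be one of them. Let $\mathcal F$ be a product of scaling fields, smeared with a test function supported at distinct points.

Apply (26) with $f(x)=x/(1+\beta x)$, where $\beta>0$ is small, and let $x\to+\infty$ along the real axis. The point $f(x)$ tends to $1/\beta$, away from the other insertions. The smeared correlation function is smooth there, by translation invariance. Hence $\langle V(x)\mathcal F\rangle$ has an asymptotic expansion in terms $x^{-2\tilde\Delta+n}\log^l x$, with $n$ an integer bounded above.

On the other hand, (21) shows that $x^{2\Delta}\langle V(x)\mathcal F\rangle$ has a limit, where $\Delta=Q\alpha-\frac12(\alpha^2+g^2)$ is real. If this limit is non-zero for some $\mathcal F$, then $\tilde\Delta$ is real.

For $g=0$ it is non-zero by positivity. For $g>0$, use enough operators $V_{(\alpha_j,0)}$ to ensure admissibility, and one operator $V_{(0,g')}(x')$ with $\gamma|\alpha|+a(g+g')<2-k/2$ and $g'>0$. Up to a factor independent of $\theta$, the limit for $V_{(\alpha,ge^{i\theta})}$ is
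$$d(\infty,x')^{-gg'\cos\theta}\,\Lambda.$$
By the continuity property, $\Lambda$ stays between positive constants as $x'\to\infty$. The expression therefore concentrates at $\theta=0$, and its $m$-th Fourier coefficient is non-zero for large $x'$. Expanding $V_{(0,g')}$ in scaling fields and smearing near this configuration gives the required $\mathcal F$.

*Step 2: a selection rule.* By Step 1 and (26), a correlation function of scaling fields depends on an overall scale $\lambda$ only through real powers and logarithms. Comparison with (23) shows that it vanishes unless $\sum_jm_j=0$. In particular, the functions (21) which are admissible for all angles are unchanged when every $p_{j\perp}$ changes sign.

*Step 3: the selection rule is false.* Fix admissible insertions with $p_{j\perp}=0$, and denote their data in (21) by $b^*$ and $P^*$. Let $s$ be a continuous function on the sphere with $\int\|s\|\,d\sigma$ small. Add further insertions whose charges form a Riemann sum for $s\,d\sigma$.

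The corresponding functions $b_n$ tend to $b^*+Gs$ in $L^1$. The inequality of the weighted arithmetic and geometric means, followed by Hölder's inequality, bounds $e^{\|b_n\|}$ in a suitable $L^r$. By Step 2 and the continuity property, the right side of the Gaussian identity
$$\int d^3c\;\mathbb E\left[e^{\int s\cdot(\xi+c)\,d\sigma}\,e^{P^*\cdot c-\mathcal V[b^*+c]}\right]=e^{\frac12\langle s,Gs\rangle}\,\Lambda\!\left(b^*+Gs,\;P^*+\textstyle\int s\,d\sigma\right) \tag{27}$$
is even in $s_\perp$.

The left side is the Laplace transform of a finite measure, and its values near $s=0$ determine that measure. So $\mathcal V[b^*+c]$ must be even in $Z=\xi_\perp+c_\perp$. Its $\mu$ term is even and its $\epsilon$ term is odd, so the latter vanishes almost everywhere. But averaging that term over $\xi_0$ leaves
$$\mathrm{Re}\left(\epsilon\int\Omega^{i\omega}\,e^{q(b_0^*+c_0)}\,Z\,d\sigma\right),$$
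which is a non-zero linear functional of $Z$. This contradiction proves (iv).

## III. Comments

The theorem is consistent with Refs. [1,2]. Jensen's inequality gives $\mathbb E\,e^{-\mathcal V[c]}\ge e^{-\mathbb E\mathcal V[c]}$, which tends to one as $c_0\to-\infty$. The total mass $\langle1\rangle$ is therefore infinite. There is no normalizable vacuum in which to evaluate the two-point function of the trace, and the dimensions in (23) form a continuum. Liouville theory has both features and is conformal, but our model shows that nothing forces this. Together with Ref. [3], it establishes that neither hypothesis of the Zamolodchikov–Polchinski theorem can be dropped.

The mechanism also differs from those known before. In the interacting examples surveyed in Ref. [7], a shift symmetry protects the dimension of the virial current. The potential (3) is invariant under no constant shift of the fields. Instead, the interaction needs no renormalization beyond normal ordering, so the beta function of $\epsilon$ is exactly a rotation. The imaginary parts $m\omega$ of the dimensions are not the charges of an internal symmetry, as Step 3 shows. They become so only at $\epsilon=0$, where $J_\mu$ is conserved and (2) holds.

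Finally, we note the limits of the result. It requires $|\epsilon|/\mu^\rho$ to be small, although no expansion in $\epsilon$ is made. We have worked with the measure and its correlation functions, and have not constructed $T_{\mu\nu}$ and $J_\mu$ as composite operators. Statement (iii) covers every boundary condition but only affine transformation laws. Statement (iv) covers arbitrary multiplets of the form (26), for the state constructed here.
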